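\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\def\om{\omega}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\J{\mathcal J}
\def\T{\mathcal T}
\def\N{\mathcal N}
\def\OO{\mathcal O}

\title{Ising-like spectrum of the homogeneous\\ $sl(n)$ chiral Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transfer matrix of the $N$-state $sl(n)$ chiral Potts model depends on two independent points of a curve of high genus. For equal vertical rapidities and all $n$, $N$ we prove a product formula for its non-zero eigenvalues. It involves a choice of $n-k$ out of $n$ sheets over each root of the $k$-th Drinfeld polynomial, and every such choice occurs. For $sl(3)$ at $q^2=-1$ we obtain the complete list of eigenvalues and an explicit correspondence between the functional relations and the nested Bethe ansatz.
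\end{abstract}

\section{Introduction}

The transfer matrix of the chiral Potts model \cite{CP} satisfies a closed system of functional relations \cite{BS}, but on a finite lattice its eigenvalues are rarely explicit. The superintegrable case \cite{GR} is an exception. There a solution of Bethe equations determines a polynomial, and a two-fold choice for each root of this polynomial gives an Ising-like multiplet of eigenvalues \cite{AMP,Bax}. The same happens for other special pairs of vertical rapidities \cite{AP}. The polynomial has been related to the Drinfeld polynomial of the $sl(2)$ loop algebra \cite{loop}.

Much less is known about the $sl(n)$ models \cite{BKMS,KMN}, which describe $n$ layers of a three-dimensional lattice \cite{BB}. Boos and Mangazeev \cite{BM} studied $n=3$, $N=2$, that is $q^2=-1$. They found functional relations for the transfer matrix $T_p\ov T_{p'}$ when $p'$ equals $p$ up to an automorphism. For equal vertical rapidities (the homogeneous case) they reduced these relations to equations of Bethe type and also constructed a nested Bethe ansatz. They pointed out that the moduli of the curve drop out of this solution, and they left open the correspondence between the two sets of equations. Their paper \cite{BM2} gives Bethe equations for independent rapidities when the curve degenerates to a line.

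For arbitrary $n$ and $N$, Sergeev \cite{S} obtained integrals of motion and functional equations from a linear problem. Recently Inoue, Kuniba, Terashima and Yagi \cite{IKTY} proved a related equation for mixed boundary conditions and odd $N$. Li, Liu and Batchelor \cite{LLB} proved completeness of the functional relation for a periodic $sl(2)$ chain. In the homogeneous case the integrals of motion are degenerate, and their eigenvalues do not determine those of $T_p\ov T_{p'}$.

Here we resolve this degeneracy, with $p$, $p'$ independent and the curve non-degenerate. Theorem~\ref{main} gives a product formula for every non-zero eigenvalue and shows that all Ising-like choices occur. For $n\ge3$ we have not found such a formula in the literature. For general $n$, $N$ some integer exponents, attached to three special values of the spectral parameter, are in certain cases only bounded. For the model of \cite{BM} we determine these as well (Corollary~\ref{three}).

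Section 2 defines the model. Section 3 derives the functional relations in the form we need. The spectrum is described in Section 4, and the proof occupies Section 5. Section 6 treats $sl(3)$ at $q^2=-1$, and Section 7 lists what remains open.

\section{The $sl(n)$ chiral Potts model}

Fix integers $n,N,M\ge2$ and put $\om=e^{2\pi i/N}$. The layer index $i$ is taken modulo $n$ and the column index $j$ modulo $M$. A rapidity $p$ is a point of the irreducible curve $\Gamma$,
\begin{equation}
h_i^\pm(p)^N=\frac{\la_1-a_i^\pm\la_0}{\sqrt{a_i^--a_i^+}},\qquad i=1,\dots,n,
\end{equation}
with $2n$ distinct moduli $a_i^\pm$. For horizontal rapidities we take $(\la_0,\la_1)=(1,\la)$ and write
\begin{equation}\label{z}
x_i=\frac{h_i^-(p)}{h_i^+(p)},\qquad x=\prod_ix_i,\qquad
z=x^N=\prod_i\frac{\la-a_i^-}{\la-a_i^+}.
\end{equation}
The $n$ solutions $\la_s(z)$ of the last equation are called the \emph{sheets}. We number them so that $\la_i(0)=a_i^-$ and $\la_i(\infty)=a_i^+$. Let $r$ be the point with $(\la_0,\la_1)=(0,1)$ and $h_i^+=h_i^-$. It lies over $z=1$, where only $n-1$ sheets are finite.

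A generic curve of the model, with a generic marked point $r$, takes this form after a linear change of $(\la_0,\la_1)$ and a rescaling $h_i^\pm\to s_i^{\pm1}h_i^\pm$. The automorphism $\tau_i$ multiplies $h_i^-$ by $\om$, and $\tau=\tau_1\cdots\tau_n$.

A spin is a vector $\alpha\in\mathbb Z^n$ with zero sum, taken modulo $N$. For two rapidities put $A_i=h_i^+(p)h_i^-(q)$ and $B_i=h_i^-(p)h_i^+(q)$. Then $\Delta_{pq}=A_i^N-B_i^N$ does not depend on $i$. Define $g_i^{pq}$ on $\mathbb Z$ by $g_i^{pq}(0)=1$ and $g_i^{pq}(k-1)=(A_i-\om^kB_i)g_i^{pq}(k)$. The Boltzmann weight is
\begin{equation}\label{W}
\ov W_{pq}(\alpha,\beta)=\prod_i\om^{b_i(\alpha_i-\beta_i)}g_i^{pq}(\alpha_i-\beta_i),
\qquad \beta_i=b_{i+1}-b_i .
\end{equation}
For $n=3$ this is the weight of \cite{BM}. The recursion gives $g_i^{qp}(-k)g_i^{\tau^{-1}p,q}(k)=(-1)^k\om^{-k(k-1)/2}$, and therefore
\begin{equation}\label{refl}
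\ov W_{qp}(\beta,\alpha)\,\ov W_{\tau^{-1}p,q}(\alpha,\beta)=1 .
\end{equation}
Also $\ov W_{pp}(\alpha,\beta)=\delta_{\alpha\beta}$.

In the proofs we need vertical rapidities $r_j$, $r_j'$ that depend on the column. Their parameters $(\la_0,\la_1)$ are $(\delta_j,1)$ and $(\delta'_j,1)$. The homogeneous case is $r_j=r'_j=r$. The row transfer matrices are
\begin{equation}
T_p(\sigma,\sigma')=\prod_j\ov W_{pr_j}(\sigma_j,\sigma'_j)\ov W_{r'_jp}(\sigma'_{j-1},\sigma_j),\quad
\ov T_p(\sigma',\sigma)=\prod_j\frac{\ov W_{pr'_j}(\sigma_j,\sigma'_{j-1})}{\ov W_{pr_j}(\sigma_j,\sigma'_j)} .
\end{equation}
Both are invariant under a common shift of all spins. Both are unchanged if $h_i^+(p)$ and $h_i^-(p)$ are multiplied by $\om$ for one $i$. We normalise their product as
\begin{equation}\label{T}
\T(p,p')=\varrho(p)\,T_p\ov T_{\tau^{-1}p'},\qquad
\varrho(p)=N^{-(n-1)M}\prod_{i,j}\frac{1-(x_i/x_i(r_j))^N}{1-x_i/x_i(r_j)} .
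\end{equation}

We quote one fact about the model: the matrices $T_p\ov T_{p'}$ commute for all $p,p'\in\Gamma$. It follows from the Yang--Baxter equation for the $R$-matrix made of four weights \cite{KMN,BB}; see also \cite[Section 2]{BM}.

The matrix $\ov T_{p'}$ is generically invertible, since it is monomial when all $r'_j=p'$. Cancelling it from the commutation relation gives $T_p\ov T_{p'}T_q=T_q\ov T_{p'}T_p$, which extends to all parameters by continuity. Hence every joint eigenvalue $\Lambda$ of the family (\ref{T}) satisfies
\begin{equation}\label{exch}
\Lambda(p,p')\Lambda(q,q')=\Lambda(q,p')\Lambda(p,q').
\end{equation}

\section{Functional relations at $\om^N=1$}

The linear problem below and the determinant form of the functional relation are due to Sergeev \cite{S}. We give proofs because we also need the converse and the precise link with (\ref{T}).

Attach to each site $v=(i,j)$ a copy of $\mathbb C^N$, with $Z_ve_\alpha=\om^\alpha e_\alpha$ and $S_ve_\alpha=e_{\alpha+1}$. For commuting variables $\varphi_v$ and arbitrary constants $\xi_v,\eta_v,\zeta_v$ put
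\begin{equation}
\begin{split}
\ell_v&=\varphi_{ij}-x_i\xi_v\varphi_{i+1,j}Z_v-y_j\eta_v\varphi_{i,j-1}S_v
+x_iy_j\zeta_v\varphi_{i+1,j-1}S_vZ_v\\
&=\sum_{v'}K_{vv'}\varphi_{v'} .
\end{split}
\end{equation}
As an $N\times N$ matrix, $\ell_v$ is cyclic bidiagonal, so $\det\ell_v=\sum_{v'}\mathcal K_{vv'}\varphi_{v'}^N$. Here $\mathcal K$ is obtained from $K$ by omitting $Z_v,S_v$ and raising $x_i,y_j,\xi_v,\eta_v,\zeta_v$ to the $N$-th power. Different rows of $K$ commute, and we define
\[
\mathbf J=\det K,\qquad \J=\det\mathcal K,\qquad
\mathbf D=\text{coefficient of }\prod_v\varphi_v^{N-1}\text{ in }\prod_v\adj\ell_v ,
\]
where $\adj$ is the adjugate matrix. Counting the $\varphi$'s in each layer and each column shows that these depend on $x_i$, $y_j$ only through $x=\prod x_i$ and $y=\prod y_j$. The polynomial $\J$ has degree at most $M$ in $z=x^N$ and at most $n$ in $Y=y^N$.

\begin{lemma}\label{koszul}
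$\mathbf J\mathbf D=\J$.
\end{lemma}
\begin{proof}
Take anticommuting variables $\theta_v$ and the Koszul differential $\partial=\sum\varphi_v\,\partial/\partial\theta_v$. The forms
\[
\chi_v=\sum_{v'}K_{vv'}(\adj\ell_v)\theta_{v'},\qquad
\chi'_v=\sum_{v'}\mathcal K_{vv'}\varphi_{v'}^{N-1}\theta_{v'}
\]
satisfy $\partial\chi_v=\partial\chi'_v=\det\ell_v$. By exactness, $\chi_v-\chi'_v$ is the differential of a two-form. Modulo all $\varphi_v^N$ the forms $\chi_v$, $\chi'_v$ are closed. So replacing one $\chi_v$ by $\chi'_v$ in a product of $nM$ such forms changes it by the differential of a form of degree $nM+1$, which is zero. Thus $\prod\chi_v\equiv\prod\chi'_v$. Now compare the coefficients of $\prod\varphi_v^{N-1}\theta_v$.
\end{proof}

\begin{lemma}[\cite{S,GK}]\label{comm}
If $\mathbf J=\sum\mathbf J_{lk}x^ly^k$, then $\mathbf J_{lk}\mathbf J_{l'k'}=\om^{lk'-kl'}\mathbf J_{l'k'}\mathbf J_{lk}$.
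\end{lemma}
\begin{proof}
We follow the dimer argument of \cite{GK}. A term of $\det K$ is a permutation that moves each $v$ by $(e_v,-f_v)$, with $e_v,f_v\in\{0,1\}$. Its operator part is $\prod S_v^{f_v}Z_v^{e_v}$. Terms $\pi$ of $\mathbf J_{lk}$ and $\pi'$ of $\mathbf J_{l'k'}$ commute up to $\om^s$, where $s=\sum(e_vf'_v-f_ve'_v)$. Let $s'$ be the same sum for the steps arriving at $v$. The intersection number of the cycles traced by $\pi$ and $\pi'$ on the torus is $lk'-kl'=(s+s')/2$.

Place $\varphi_{ij}$ at $(i-\frac12,j+\frac12)$. Then $\pi$ and $\pi'$ become dimer coverings, whose union consists of double edges and disjoint simple loops. The contribution of a loop to $s-s'$ is proportional to its total turning angle, which vanishes if the loop is not contractible. Apply this to $\pi$ and the covering obtained from $\pi$ by adopting $\pi'$ on the non-contractible loops. It shows that these loops contribute $lk'-kl'$ to $s$. Exchanging $\pi$ and $\pi'$ along them therefore matches the terms on the two sides.
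\end{proof}

Put $U_j=\prod_iZ_{ij}$ and $V_i=\prod_jS_{ij}$. Conjugation of $\mathbf J$ or $\mathbf D$ by $V_i^{-1}$ multiplies $x$ by $\om$, and conjugation by $U_j$ multiplies $y$ by $\om$. For $m\in\mathbb Z_N^n$ we may therefore restrict to the subspace on which all $U_j$ equal one operator $U$ and all $\om^{-m_i}V_i$ equal one operator $V$. This subspace is $\mathcal V_m\otimes\mathbb C^N$, with $Ue_l=\om^le_l$ and $Ve_l=e_{l+1}$.

The space $\mathcal V_m=\mathcal V_m\otimes e_0$ is a charge sector of the chiral Potts model. It depends only on the differences of the $m_i$ and has dimension $N^d$, where $d=(n-1)(M-1)$. By Lemma~\ref{comm}, $\mathbf J$ acts as the $N\times N$ matrix
\begin{equation}\label{J}
J(x,y)=\sum_{k=0}^n(-yV)^k\,t_k(xU),\qquad \deg t_k\le M,
\end{equation}
where the coefficients of the polynomials $t_k$ are commuting operators on $\mathcal V_m$. We use the same letters for their eigenvalues and write $D=\adj J$. The extreme coefficients of $\det K$ factorise into cycles:
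\begin{equation}\label{bc}
\begin{gathered}
t_0(x)=\prod_j\Bigl(1-x\prod_i\xi_{ij}\Bigr),\qquad
t_n(x)=\om^{\sum m_i}\prod_j\Bigl(\prod_i\eta_{ij}-x\prod_i\zeta_{ij}\Bigr),\\
\sum_k(-y)^kt_k(0)=\prod_i\Bigl(1-\om^{m_i}y\prod_j\eta_{ij}\Bigr),\\
\sum_k(-y)^k\lim_{x\to\infty}\frac{t_k(x)}{(-x)^M}
=\prod_i\Bigl(\prod_j\xi_{ij}-\om^{m_i}y\prod_j\zeta_{ij}\Bigr).
\end{gathered}
\end{equation}

For any numerical matrix (\ref{J}), $\det J$ is a polynomial in $(z,Y)$ of bidegree at most $(M,n)$. It vanishes identically only if $J=0$, because the lexicographically highest monomial of $J$ contributes its $N$-th power up to a sign. So the homogeneous map $J\mapsto\det J$ is finite.

\begin{proposition}\label{complete}
The joint eigenvalues of the $t_k$ on $\mathcal V_m$ are exactly the solutions of (\ref{bc}) and
\begin{equation}\label{fr}
\det J(x,y)=\J(x^N,y^N),
\end{equation}
with the same multiplicities. The operator $\mathbf D$ acts as $D$.
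\end{proposition}
\begin{proof}
Multiply $\eta_{ij}$ and $\zeta_{ij}$ by $R^{-i}$, $1\le i\le n$, and let $R\to\infty$. The leading terms of $t_k$ contain $S_{ij}$ for all $i\le k$. They split into $M$ cycles, so after rescaling $t_k(x)$ tends to
\[
\prod_j\Bigl(1-\gamma_{kj}\,x\prod_{i\le k}Z_{i,j+1}Z_{ij}^{-1}\Bigr).
\]
For generic constants the $\gamma_{kj}^N$ are distinct. The zeros of these polynomials then determine all $\sigma_{j+1}-\sigma_j$, and hence a single state in $\mathcal V_m$. Thus generically there are $N^d$ distinct joint eigenvalues.

Take one of them. By (\ref{bc}), equation (\ref{fr}) holds at $x=0$ and at $y=0$. For small $x$ the polynomial $\det J$ has $n$ distinct roots in $Y$. By Lemma~\ref{koszul} they are roots of $\J$. This proves (\ref{fr}), and then $\mathbf D=\J\,\mathbf J^{-1}=D$.

Now count solutions, as is done for $sl(2)$ in \cite{LLB}. Conditions (\ref{bc}) leave $d$ unknown coefficients and take care of the boundary coefficients of (\ref{fr}). There remain $d$ equations of degree $N$. By finiteness their leading forms have no common non-trivial zero. So there are $N^d$ solutions with multiplicities, and they depend continuously on the constants. Generically they are exhausted by the eigenvalues. Continuity gives the general case.
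\end{proof}

We now specialise to the chiral Potts model. Take $x_i$ as in (\ref{z}) and
\begin{equation}\label{spec}
y_j^N=\frac{\Delta_{pr_j}}{\Delta_{pr'_j}}=\frac{1-\delta_j\la}{1-\delta'_j\la},\qquad
(\xi_v,\eta_v,\zeta_v)=\frac{\bigl(h_i^+(r_j),\,h_i^-(r'_j),\,h_i^+(r'_j)\bigr)}{h_i^-(r_j)} .
\end{equation}
Then $\mathcal K$ annihilates the constant vector, so each sheet gives a root of $\J$:
\begin{equation}\label{curve}
\J=\prod_j\Bigl(1-\frac z{z(r_j)}\Bigr)\prod_{s=1}^n\Bigl(1-\frac Y{Y(\la_s(z))}\Bigr),
\qquad Y(\la)=\prod_j\frac{1-\delta_j\la}{1-\delta'_j\la}.
\end{equation}
Write $A_v,B_v$ for the values of $A_i,B_i$ at $(p,r_j)$, and $A'_v,B'_v$ for those at $(p,r'_j)$. For a fixed layer $i$ put
\[
\vartheta_k(p)=\prod_{a=0}^{k-1}\Bigl(\om^{m_i}y\prod_j\frac{A'_v-\om^aB'_v}{A_v-\om^aB_v}\Bigr).
\]

\begin{proposition}\label{link}
The matrices $\T(p,p')$ commute with the $t_k$, and on $\mathcal V_m$
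\begin{equation}\label{TD}
\frac{\vartheta_k(p)}{\vartheta_l(p)}\,\T(\tau_i^kp,\tau_i^lp)=D_{kl}(x,y),\qquad 0\le k,l<N.
\end{equation}
\end{proposition}
\begin{proof}
For an array of integers $0\le b_{ij}<N$ put $\varphi_v=\om^{-b_v}$, $\beta_v=b_{i+1,j}-b_{ij}$ and $\beta'_v=\beta_{i,j-1}$. Define
\begin{gather*}
\psi_v(\alpha)=y_j^\alpha\,
\frac{\om^{b_{ij}(\alpha-\beta_v)}\,g_i^{pr_j}(\alpha-\beta_v)}
{\om^{b_{i,j-1}(\alpha-\beta'_v)}\,g_i^{\tau^{-1}p,r'_j}(\alpha-\beta'_v)},\\
\ov\psi_v(\alpha)=\frac{A_v-B_v}{(A_v-\om^{\alpha-\beta_v}B_v)\,\psi_v(\alpha)} .
\end{gather*}
By (\ref{spec}) both have period $N$. Let $\Psi_b=\bigotimes\psi_v$ be a column and $\ov\Psi_b=\bigotimes\ov\psi_v$ a row. By (\ref{W}) and (\ref{refl}), their restrictions to $U_j=1$ are a column of $T_p$ and the corresponding row of $\ov T_{\tau^{-1}p}$. Each intermediate row of spins arises from $N^M$ arrays.

We have $A_v\ell_v=E-y_jS_vE'$, with diagonal matrices
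\[
E(\alpha)=\varphi_{ij}(A_v-\om^{\alpha-\beta_v}B_v),\qquad
E'(\alpha)=\varphi_{i,j-1}(A'_v-\om^{\alpha-\beta'_v}B'_v).
\]
The recursion for $g_i$ gives $E(\alpha)\psi_v(\alpha)=y_jE'(\alpha-1)\psi_v(\alpha-1)$. Hence $\ell_v\psi_v=0$ and $\ov\psi_v\ell_v=0$. The diagonal entries of $\adj\ell_v$ are $A_v^{1-N}\Delta_{pr_j}/E(\alpha)$, so
\[
\varphi_v\adj\ell_v=\frac{1-(B_v/A_v)^N}{1-B_v/A_v}\;\psi_v\ov\psi_v .
\]
Multiply over $v$ and sum over $b$. The left side is homogeneous of degree $nMN$ and divisible by each $\varphi_v$, so only the monomial $\prod\varphi_v^N$ survives. Thus $\mathbf D=N^{-M}\varrho(p)\sum_b\Psi_b\ov\Psi_b$, which gives (\ref{TD}) for $k=l=0$.

The other cases follow from $g_i^{\tau_ip,q}(k)=(A_i-\om B_i)g_i^{pq}(k+1)$. With $c=y\prod_j(A'_v-B'_v)/(A_v-B_v)$ it gives
\[
(\varrho\Psi_b)(\tau_ip)=c^{-1}V_i^{-1}(\varrho\Psi_b)(p),\qquad
\ov\Psi_b(\tau_ip)=c\,\ov\Psi_b(p)V_i .
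\]

Finally, take generic parameters and generic $x$. By (\ref{TD}), $\T(q,q')$ commutes with $D(x,y)$ for $nN$ values of $y$. The degree of $D$ in $y$ is at most $n(N-1)$. So $\T(q,q')$ commutes with $D$ identically, and hence with $J=\J D^{-1}$.
\end{proof}

We say that $\Lambda$ \emph{belongs} to a solution $J$ if they have a common eigenvector. Every $\Lambda$ belongs to some $J$, and every $J$ has at least one $\Lambda$. If $\Lambda(p_0,p_0)\ne0$, then (\ref{exch}) and (\ref{TD}) factorise $D$ into a column and a row:
\begin{equation}\label{qq}
D=\mathbf q(p)\,\ov{\mathbf q}(p),\qquad
\mathbf q_k=\vartheta_k(p)\Lambda(\tau_i^kp,p_0),\qquad
\ov{\mathbf q}_l=\frac{\Lambda(p_0,\tau_i^lp)}{\vartheta_l(p)\Lambda(p_0,p_0)} .
\end{equation}
The vectors $\ov{\mathbf q}$ and $\mathbf q\prod_i(h_i^+)^{(N-1)M}$ are holomorphic wherever $\la$ is finite and all $\Delta_{pr_j}$, $\Delta_{pr'_j}$ are non-zero. Indeed, the weights have neither zeros nor poles there.

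\section{The homogeneous case}

Put $r_j=r'_j=r$ and take $y=1$ in (\ref{TD}). Equations (\ref{bc}) and (\ref{fr}) become
\begin{equation}\label{hom}
\begin{gathered}
\det J(x,y)=(1-x^N)^M(1-y^N)^n,\qquad t_0=\om^{-\sum m_i}t_n=(1-x)^M,\\
t_k(0)=\lim_{x\to\infty}(-x)^{-M}t_k(x)=e_k(\om^{m_1},\dots,\om^{m_n}),
\end{gathered}
\end{equation}
where $e_k$ is the elementary symmetric polynomial. The moduli do not enter.

Call a solution \emph{regular} if $D_{00}(x,1)\not\equiv0$. For generic $x$ the kernel of $J(x,1)$ is then spanned by a polynomial vector $f(x)$ without zeros. Since $V^{-1}J(x,y)V=J(\om x,y)$, the vector $Vf(\om x)$ equals $f(x)$ up to a power of $\om$. Adding a common integer to the $m_i$ multiplies $f$ by a power of $U$, and we use this to remove the factor. Then $f_l=F(\om^lx)$ for a polynomial $F$ with $F(0)\ne0$. It solves the Baxter equation
\begin{equation}\label{bax}
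\sum_{k=0}^n(-1)^kt_k(\om^{l-k}x)f_{l-k}=0,\qquad l\in\mathbb Z .
\end{equation}

Near a point $x_0$ we use the coordinate $X=x-x_0$. At $x_0=\infty$ we use $X=1/x$, and we divide $J$, $D$, $f$ by $x^M$, $x^{(N-1)M}$, $x^{\deg F}$; the vector $\mathbf q$ is rescaled like $D$. Let $o(z_0)$ be the order of vanishing of the matrix $D(x,1)$ at $x_0$, where $z_0=x_0^N$.

For $z\ne1$ the sequences solving (\ref{bax}) form an $n$-dimensional space. The monodromy $(\mathcal Mf)_l=f_{l-N}$ acts on it. A solution satisfies $\mathcal Mf=y^Nf$ exactly when $(y^lf_l)$ is a null vector of $J(x,y)$. So $\N=\mathcal M-1$ is nilpotent, with a single Jordan block for generic $x$. The kernels of its powers extend to a holomorphic flag near $x_0$, and in an adapted basis $\N$ is strictly upper triangular.

Let $c_k(z_0)$ be the order of $\N_{k,k+1}$ at $x_0$. Define
\begin{equation}
\nu(z_0)=(0,\,c_1,\,c_1+c_2,\,\dots,\,c_1+\dots+c_{n-1}),\quad
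P_k(z)=\!\!\prod_{z_0\ne0,1,\infty}\!\!(z-z_0)^{c_k(z_0)} .
\end{equation}
By analogy with the $sl(2)$ case we call $P_1,\dots,P_{n-1}$ the Drinfeld polynomials. Lemma~\ref{local} below shows that $\nu_n=o$, so the products are finite. Let $\nu^0$ and $\nu^1$ be built in the same way as $\nu$ from the remainders and the quotients of the $c_k$ on division by $N$. Thus $\nu=\nu^0+N\nu^1$.

Call $J$ \emph{tame} if $D(1,1)\ne0$ or $\partial_yD(1,1)\ne0$. If $J$ is tame and $D(1,1)=0$, choose a row vector $\mathbf l$ with $\mathbf lf(1)\ne0$ and $\mathbf l\,\partial_yD(1,1)\ne0$. Let $\kappa$ be the codimension of the ideal generated by the entries of $\mathbf lD$ in the local ring at $(1,1)$.

For $\mu\in\mathbb Z^n$ write $\mu\preceq\nu$ if $\mu$ lies in the convex hull of the permutations of $\nu$. We consider integers $\mu_s(z_0)$, one for each finite sheet over each $z_0$, and the following conditions on them.
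\begin{itemize}
\item[(a)] For $z_0\ne0,1,\infty$: \ $\mu\preceq\nu$.
\item[(b)] For $z_0=0,\infty$: \ $\lfloor(\mu+a)/N\rfloor\preceq\lfloor(\nu+a)/N\rfloor$ for $a=0,\dots,N-1$, the operations being componentwise.
\item[(b$'$)] For $z_0=0,\infty$: \ $\mu=\pi\nu^0+N\mu^1$ for some permutation $\pi$ and some $\mu^1\preceq\nu^1$.
\item[(c)] For $z_0=1$: \ $0\le\mu_s\le o$ for $s=1,\dots,n-1$. If $J$ is tame and $o>0$, also $\kappa-o-M\le\sum_s\mu_s\le\kappa$.
\item[(d)] $\mu_i(0)\equiv-m_i$ and $\mu_i(\infty)\equiv m_i-M-\deg F$ modulo $N$.
\end{itemize}

We assume that the sheets are distinct over $z=1$ and over the finitely many $z_0$ with $o(z_0)>0$. This holds for generic moduli. For the remaining moduli the eigenvalues are limits of those below.

\begin{theorem}\label{main}
Let $J$ be a solution of (\ref{hom}).
\begin{enumerate}
\item If $J$ is not regular, the only eigenvalue belonging to it is $\Lambda=0$.
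\item If $J$ is regular, every eigenvalue belonging to it is
\begin{equation}\label{eig}
\Lambda(p,p')=D_{00}\bigl(x(p'),1\bigr)\,\frac{Q(p)}{Q(p')},
\end{equation}
\begin{equation}\label{Q}
\begin{split}
Q(p)=F(x)&\prod_{i=1}^nh_i^-(p)^{\mu_i(0)}\,h_i^+(p)^{\mu_i(\infty)+\deg F-(N-1)M}\\
\times&\prod_{z_0\ne0,\infty}\prod_s\bigl(\la-\la_s(z_0)\bigr)^{\mu_s(z_0)},
\end{split}
\end{equation}
with exponents satisfying (a), (b), (c) and (d).
\item Conversely, for regular $J$ any exponents at the points $z_0\ne1$ that satisfy (a), (b$'$) and (d) occur in an eigenvalue belonging to $J$. If $J$ is tame, they occur together with any $\mu(1)$ that satisfies (c).
\end{enumerate}
\end{theorem}

By the Gale--Ryser theorem \cite{Ry}, $\mu\preceq\nu$ holds exactly when $\mu$ is a sum of zero-one vectors, $c_k$ of which have $n-k$ ones, for $k=1,\dots,n-1$. So (a) says that one chooses $n-k$ sheets independently for each root of $P_k$. If all roots are distinct, there are
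\begin{equation}\label{count}
\prod_{k=1}^{n-1}\binom nk^{\deg P_k}
\end{equation}
choices. This replaces the power of $2$ in the superintegrable model.

If $\nu^0_n<N$, then (b) implies (b$'$). Indeed, the sums of components in (b) show that $\mu$ and $\nu$ have the same residues up to order, and $a=0$ gives $\mu^1\preceq\nu^1$. This applies whenever $n=2$, and also, by (d), whenever all $m_i$ are equal.

Every regular solution is tame if $n(N-1)<2N$, that is for $n=2$ and for $(n,N)=(3,2)$. In these cases $D_{00}(1,y)$ has degree at most one in $y^N$, and its constant term is $N^M$.

\section{The deformation technique}

If $J$ is not regular, (\ref{exch}) and (\ref{TD}) give $\Lambda(p,p')\Lambda(p',p)=0$. Since $\Gamma$ is irreducible, $\Lambda=0$. This proves part 1.

For the rest we move the vertical rapidities apart and follow the zeros of one component of $\mathbf q$, much as in Sklyanin's separation of variables \cite{Sk}. From now on $J_0$ is a regular solution of (\ref{hom}).

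\subsection*{The deformed model}

\begin{lemma}\label{corank}
For generic $a_i^\pm$, $\delta_j$, $\delta'_j$, every matrix (\ref{J}) with determinant (\ref{curve}) has $D\ne0$ everywhere on $\mathbb P^1\times\mathbb P^1$.
\end{lemma}
\begin{proof}
Call a polynomial $\J$ bad if the conclusion fails for it. Since $J\mapsto\det J$ is a finite map of projective spaces, the bad polynomials form a Zariski closed set. This set is invariant under rescaling $z$ and $Y$. It suffices to show that not all polynomials (\ref{curve}) are bad.

Suppose they are. Taking $\delta'_j=\delta_j$ for $j>1$ and rescaling, we get $\bigl(z\Phi_1(Y)-\Phi_2(Y)\bigr)\prod_{j>1}(z-z_j)$, with generic $z_j$ and generic $\Phi_1,\Phi_2$ of degree $n$. Passing to a limit, $\prod_j(z-z_j)\prod_{k=1}^n(Y-R^k)$ is bad for distinct non-zero $z_j$ and every $R>1$.

The matrix $D$ can vanish only at a singular point of $\det J=0$, so only at $z=z_j$, $Y=R^k$. Fix $j,k$ along a sequence $R\to\infty$ and rescale $Y$ by $R^k$. In the limit we obtain a matrix $J$ with determinant $Y^{k-1}(Y-1)\prod_j(z-z_j)$, whose adjugate vanishes at a point with $z=z_j$, $Y=1$.

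Comparing extreme powers of $y$ gives $J=(-yV)^{k-1}\bigl(t_{k-1}(xU)-yVt_k(xU)\bigr)$, where $\prod_lt_{k-1}(\om^lx)$ has simple zeros. At $z=z_j$ exactly one diagonal entry of the second factor vanishes. Its cofactor is the product of the other diagonal entries, so it is non-zero. This is a contradiction.
\end{proof}

Move the parameters $a_i^\pm,\delta_j,\delta'_j$ along a generic line, with coordinate $\ve$ equal to zero at the given homogeneous model. Then Lemma~\ref{corank} holds for small $\ve\ne0$, and $Y(\la)=1+C\ve\la+O(\ve^2)$ with $C\ne0$. Let $\mathcal C_\ve$ be the curve $\J_\ve=0$. It is reduced for $\ve\ne0$.

Let $\Omega$ consist of $0$, $\infty$ and the points with $o(z_0)>0$. If $J_0$ is not tame, omit $z_0=1$. For each $z_0\in\Omega$ fix a root $x_0$, with $x_0=1$ for $z_0=1$. Take a small bidisc around $(x,y)=(x_0,1)$, with coordinates $X$ and $w=y^N-1$.

For $z_0\ne1$ the curve $\mathcal C_\ve$ in this bidisc consists of the $n$ \emph{graphs}
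\[
w=w_s=Y(\la_s(z))-1 .
\]
They are disjoint for small $\ve\ne0$. For $z_0=1$ there are $n-1$ such graphs and a remaining part. The group $\mathbb Z_N$ acts on the bidiscs at $0$ and $\infty$ by $X\to\om X$. We let it act trivially on the others.

In each bidisc fix a row vector $\mathbf l$ with $\mathbf lf\ne0$. At $1$ take the vector used to define $\kappa$. At $0$ take $(1,\dots,1)$, and at $\infty$ take $(\om^{-l\deg F})_l$. The last two are eigenvectors of $V$.

For any matrix (\ref{J}) near $J_0$, let $\Sigma_J$ be the subscheme of the union of the bidiscs defined by $\mathbf lD=0$. It is $\mathbb Z_N$-invariant, and $\det J$ vanishes on it. The scheme $\Sigma_0=\Sigma_{J_0}$ is supported at the centres; at $z_0=1$ this uses tameness. Since $D(x,1)$ is $f$ times a row, we have in each bidisc
\begin{equation}\label{modw}
\OO_{\Sigma_0}/(w)=\mathbb C\{X\}/(X^{o}).
\end{equation}

The entries of $\mathbf lD$ are the maximal minors of the $N\times(N-1)$ matrix $J|_{\ker\mathbf l}$. By the Hilbert--Burch theorem \cite{E}, a scheme of codimension two defined in this way deforms flatly with the matrix. So $\Sigma_J$ is a flat family of finite schemes.

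\begin{lemma}\label{local}
Let $z_0\ne1$ and $\mathbf lf(x_0)\ne0$. In a suitable adapted basis, $\Sigma_0$ is defined by the first row of $\adj(w-\N)$. Moreover $w^n\OO_{\Sigma_0}=0$ and
\[
w^{n-k}\OO_{\Sigma_0}/w^{n-k+1}\OO_{\Sigma_0}\cong\mathbb C\{X\}/(X^{\nu_k}),\qquad k=1,\dots,n.
\]
At $0$ and $\infty$, with the vectors $\mathbf l$ fixed above, $\N(\om X)$ is conjugate to $\N(X)$ by a constant diagonal matrix.
\end{lemma}
\begin{proof}
Consider the linear system made of (\ref{bax}), the conditions $f_{l-N}=y^Nf_l$, and $\sum_{l=0}^{N-1}\mathbf l_ly^lf_l=0$. Its Fitting ideal does not depend on how unknowns are eliminated \cite{E}. Using the second set of equations gives the ideal of $\Sigma_0$.

Using (\ref{bax}) instead leaves $(w-\N)f=0$ and one linear form, in which $y$ may be replaced by $\mathcal M^{1/N}$. This form does not vanish on the first basis vector, so we can choose the other basis vectors in its kernel. The ideal is then generated by the first row $\rho_1,\dots,\rho_n$ of $\adj(w-\N)=\sum_{a=0}^{n-1}w^{n-1-a}\N^a$. We have
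\[
\rho_k=w^{n-k}\bigl(\N_{12}\cdots\N_{k-1,k}+O(w)\bigr),\qquad
w\rho_k=\delta_{k1}w^n+\sum_{l<k}\rho_l\N_{lk}.
\]
So modulo $w^n$ the ideal is the $\mathbb C\{X\}$-span of the $\rho_k$. This gives the stated quotients.

The map $f_l(x)\mapsto f_{l-1}(\om x)$ preserves (\ref{bax}), and its $N$-th power is $\mathcal M$. At $0$ and $\infty$ its product with $\mathcal M^{-1/N}$ is an action of $\mathbb Z_N$. This action commutes with $\N$ and preserves the flag and the kernel of the form. Choose the basis to consist of its eigenvectors.
\end{proof}

\subsection*{Proof of part 2}

Let $\ve\ne0$ and let $J$ be near $J_0$, with $\det J=\J_\ve$. By Lemma~\ref{corank}, $D$ has rank one everywhere on $\mathcal C_\ve$. So $\Sigma_J$ is locally cut out on $\mathcal C_\ve$ by one equation; that is, it is a Cartier divisor. Let $\mu_s(z_0)$ be its degree on the $s$-th graph.

Commuting matrices are triangular in a common unitary basis, and the unitary group is compact. Hence every joint eigenvalue $(J_0,\Lambda_0)$ at $\ve=0$ is a limit of joint eigenvalues $(J,\Lambda)$ along a sequence $\ve\to0$. Conversely, every sequence of joint eigenvalues has a subsequence converging to one at $\ve=0$. We may assume that $\mu$ is constant along the sequence.

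We claim that \emph{$\Lambda_0$ is given by (\ref{eig}), (\ref{Q}) with these exponents}. Choose $p_0$ with $\Lambda_0(p_0,p_0)\ne0$. On each graph, (\ref{qq}) gives $\mathbf lD=(\mathbf{lq})\ov{\mathbf q}$, and $\ov{\mathbf q}$ has no zeros. So $\mu_s$ is the number of zeros of $\mathbf{lq}$ on the graph.

In the limit $\mathbf q=G(p)f(x)$ with $G$ rational on $\Gamma$. Since $\vartheta_1=\om^{m_i}$, we get $G(\tau_ip)=\om^{-m_i}G(p)$ for every $i$. Also $G$ is unchanged when both $h_i^\pm$ are multiplied by $\om$. Thus $G^N$ is a rational function of $\la$.

By Hurwitz's theorem, $\mathbf q$ vanishes to order $\mu_s(z_0)$ at $\la_s(z_0)$ for $z_0\in\Omega$. By (\ref{qq}), its order at $\la_s(1)$ lies between $0$ and $o(1)$, and it has no other zeros with finite $\la$. This determines $G$ up to a constant, so $\Lambda_0(p,p_0)=GF$ is proportional to (\ref{Q}). Equations (\ref{exch}) and (\ref{TD}) give (\ref{eig}), which proves the claim. The transformation law of $G$ gives (d).

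Now let $z_0\ne1$ and let $I$ be a set of $k$ sheets. The quotient of $\OO_{\Sigma_J}$ by $\prod_{s\in I}(w-w_s)$ has dimension $\sum_{s\in I}\mu_s$. By flatness this dimension cannot decrease in the limit. Lemma~\ref{local} gives
\[
\sum_{s\in I}\mu_s\le\nu_n+\dots+\nu_{n-k+1},
\]
with equality for $k=n$. This is (a).

At $0$ and $\infty$ the same argument applies to each character of $\mathbb Z_N$ separately. Among $1,X,\dots,X^{\mu-1}$ there are $\lfloor(\mu+a)/N\rfloor$ monomials of degree $N-1-a$ modulo $N$. This gives (b).

Finally let $z_0=1$ lie in $\Omega$. Choose a generic column $\mathbf r$ and put $\Theta_J=\mathbf lD\mathbf r$. Then $\Theta_{J_0}=0$ is a smooth curve $w=\gamma(X)$, where $\gamma$ has order $o$. It meets the curve $X^Mw^n=0$ with multiplicity $M+no$. So $\Theta_J$ has $o$ zeros on each of the $n-1$ graphs and $M+o$ zeros on the remaining part of $\mathcal C_\ve$. The divisor $\Sigma_J$ has degree $\kappa$ and is contained in the divisor of $\Theta_J$. This gives (c).

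\subsection*{Proof of part 3}

Fix exponents $\mu$ at the points of $\Omega$ as in part 3. Let $\mathcal H$ be the space of invariant finite subschemes of the bidiscs with the same lengths as $\Sigma_0$. The Hilbert scheme of points on a smooth surface is smooth \cite{Fo}, and so is the fixed locus of a finite group. Thus $\mathcal H$ is a manifold, and we keep its component containing $\Sigma_0$.

Consider the pairs $(\Sigma,\ve)$ such that $\ve\ne0$ and $\Sigma\in\mathcal H$ is a Cartier divisor on $\mathcal C_\ve$ with degrees $\mu$ on the graphs. Let $\mathcal L$ be the closure of this set.

\medskip
\emph{Step 1: $(\Sigma_0,0)\in\mathcal L$.} The bidiscs can be treated separately. Let $z_0\ne1$, and put $N_0=N$ at $0,\infty$ and $N_0=1$ elsewhere. Rescale the basis so that $\N_{k,k+1}=X^{c_k}$. Replace this entry by
\[
X^{c_k\bmod N_0}\prod_{a=1}^{\lfloor c_k/N_0\rfloor}\bigl(X^{N_0}-X_{ka}\bigr),
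\]
with small distinct non-zero $X_{ka}$. The first row of $\adj(w-\N)$ now defines an invariant flat deformation of $\Sigma_0$. It splits into pieces over $X=0$ and over the sets $X^{N_0}=X_{ka}$.

Deform each piece separately. Choose an ordering $s_1,\dots,s_n$ of the sheets and replace $\N$ by $\N+\mathrm{diag}(w_{s_1},\dots,w_{s_n})$. The first row $\rho$ of the adjugate defines an invariant subscheme of $\mathcal C_\ve$. On $\mathcal C_\ve$ it satisfies $(w-w_{s_l})\rho_l=\sum_{a<l}\rho_a\N_{al}$. So on the graph $w=w_{s_k}$ the $\rho_l$ with $l<k$ vanish, and those with $l>k$ are multiples of $\rho_k$.

The function $\rho_k/\prod_{l>k}(w-w_{s_l})$ on this graph tends to $\N_{12}\cdots\N_{k-1,k}$ as $\ve\to0$. Hence a simple zero of $\N_{k,k+1}$ gives one point on each of the sheets $s_{k+1},\dots,s_n$. The piece over $X=0$, present only when $N_0=N$, gives $\nu^0_k$ points on the sheet $s_k$. By the Gale--Ryser theorem, suitable orderings produce any degrees allowed by (a) or (b$'$). Now let $\ve\to0$ and then $X_{ka}\to0$.

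At $z_0=1$, the scheme $\Sigma_0$ is the point of multiplicity $\kappa$ on the curve $w=\gamma(X)$. For small generic $c$, the curve $w=\gamma(X)+c$ meets $\mathcal C_\ve$ transversally at smooth points. There are $o$ of them on each graph and $M+o$ on the remaining part. By (c) we can select $\kappa$ of them with $\mu_s$ on the $s$-th graph. The selected scheme tends to $\Sigma_0$ as $\ve,c\to0$.

\medskip
\emph{Step 2: interpolation.} Let $\mathcal P$ be the space of polynomials in $(z,Y)$ of bidegree at most $(M,n)$; at infinity we divide them by $z^M$. We show that $\mathcal P$ maps onto the invariant part of $\OO_{\Sigma_0}$.

The entries of $D(x,1)$ have degree at most $(N-1)M$. Therefore
\[
o(0)+o(\infty)+N\sum_{z_0\ne0,\infty}o(z_0)\le(N-1)M .
\]
By (\ref{modw}), the invariant part of $\OO_{\Sigma_0}/(w)$ has dimension at most $(N-1)(M+2)/N<M+2$. So polynomials in $z$ of degree at most $M$ map onto it. Their products with $1,w,\dots,w^{n-1}$ span the invariant part of $\OO_{\Sigma_0}/(w^n)$.

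The ideal $w^n\OO_{\Sigma_0}$ is zero except possibly at $z_0=1$. There $\OO_{\Sigma_0}$ is generated by $z$, and $(1-z)^Mw^n=0$. So this ideal is spanned by the $w^nz^l$ with $l<M$, which lie in $\mathcal P$.

\medskip
\emph{Step 3: solutions with $\ve\ne0$.} The invariant parts of the $\OO_\Sigma$ form a vector bundle on $\mathcal H$, say of rank $e$. The condition $\Sigma\subset\mathcal C_\ve$ is the vanishing of a section of this bundle. On the zero set, the pairs with $\ve\ne0$ and $\Sigma$ Cartier form the complement of an analytic subset, and the degrees are locally constant there.

Hence $\mathcal L$ is a union of irreducible components of the zero set, and has codimension at most $e$. Moreover, every Cartier divisor in $\mathcal L$ with $\ve\ne0$ has degrees $\mu$.

Let \emph{all} $(M+1)(n+1)=\dim\mathcal P$ coefficients of $J$ vary near $J_0$. By Step 1 the set $\{(J,\ve):(\Sigma_J,\ve)\in\mathcal L\}$ contains $(J_0,0)$. Since $\mathcal H$ is smooth, its dimension there is at least $\dim\mathcal P+1-e$.

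On this set $\det J-\J_\ve$ vanishes on $\Sigma_J$. By Step 2 it is therefore a section of a vector bundle of rank $\dim\mathcal P-e$. So its zero set has dimension at least one at $(J_0,0)$. For $\ve=0$ the equation $\det J=\J_0$ has finitely many solutions. Hence there is a sequence $(J,\ve)\to(J_0,0)$ with $\ve\ne0$, $\det J=\J_\ve$ and $(\Sigma_J,\ve)\in\mathcal L$. By Lemma~\ref{corank} these $\Sigma_J$ are Cartier, so they have degrees $\mu$.

\medskip
\emph{Step 4: the sector.} It remains to check (\ref{bc}) for these $J$. The determinant fixes $\prod_lt_0(\om^lx)$ and $\prod_lt_n(\om^lx)$. Since $J$ is close to $J_0$, the polynomials $t_0$ and $t_n$ are as in (\ref{bc}). The determinant also shows that the last two lines of (\ref{bc}) hold with some residues $m'_i$ and $m''_i$ in place of $m_i$.

Let $\mathbf k(x)$ be a null vector of $J$ without zeros on the $i$-th graph near $x=0$. Then $V\mathbf k(\om x)$ is proportional to $\mathbf k(x)$, and $V\mathbf k(0)=\om^{-m'_i}\mathbf k(0)$. Since $\mathbf lV=\mathbf l$, the order of $\mathbf{lk}$ at $0$ is $-m'_i$ modulo $N$. Its other zeros come in orbits of length $N$. So $\mu_i(0)\equiv-m'_i$.

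At infinity $V\mathbf k(\infty)=\om^{M-m''_i}\mathbf k(\infty)$ and $\mathbf lV=\om^{-\deg F}\mathbf l$. In the same way $\mu_i(\infty)\equiv m''_i-M-\deg F$. Condition (d) now gives $m'=m''=m$.

By Proposition~\ref{complete}, each $J$ in the sequence is a joint eigenvalue on $\mathcal V_m$. Take an eigenvalue $\Lambda$ belonging to it and pass to a convergent subsequence. By the claim in the proof of part 2, the limit has the prescribed exponents. Theorem~\ref{main} is proved.

\section{The $sl(3)$ model at $q^2=-1$}

Let $n=3$ and $N=2$. Put $\epsilon=(-1)^{m_1+m_2+m_3}$ and
\[
t(x)=\epsilon\,t_1(-x),\quad \ov t(x)=t_2(-x),\quad
u=t+(1+x)^M,\quad \ov u=\ov t+(1+x)^M .
\]
The coefficients of $y^2$ and $y^4$ in (\ref{hom}) are the relations of \cite[Section 4]{BM}:
\begin{equation}\label{uu}
\begin{split}
u(x)u(-x)&=\ov u(x)\ov u(-x)\\
&=(1-x)^M(u+\ov u)(x)+(1+x)^M(u+\ov u)(-x).
\end{split}
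\end{equation}
The boundary conditions fix the coefficients of $x^0$ and $x^M$ in $u$ and $\ov u$. All four equal $4$ in the sector $m_1=m_2=m_3$, and all four vanish in each of the other three sectors. By Proposition~\ref{complete}, no solution with these coefficients is spurious.

A solution is regular when $\ov u\ne0$. The matrix
\[
D(x,1)=\begin{pmatrix}\ov u(x)&\epsilon u(x)\\ \epsilon u(-x)&\ov u(-x)\end{pmatrix}
\]
has columns proportional to $(F(x),F(-x))$. So $\ov u(x)=F(x)R(x)$ and $u(x)=\epsilon F(x)R(-x)$ for a polynomial $R$. This determines $\epsilon$, and hence the representative $m$ fixed in Section 4.

Write $R=\Pi\ov F$, where $\Pi$ is the greatest common divisor of $R(x)$ and $R(-x)$. Then $\Pi(-x)=\epsilon'\Pi(x)$ with $\epsilon'=\pm1$. Substitution into (\ref{uu}) gives $\Pi=\epsilon'\Pi_1\Pi_2$, where
\begin{equation}\label{Pi}
\Pi_1=\frac{\ov F(x)+\epsilon\epsilon'\ov F(-x)}{F(x)F(-x)},\qquad
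\Pi_2=\frac{(1-x)^MF(x)+\epsilon(1+x)^MF(-x)}{\ov F(x)\ov F(-x)} .
\end{equation}
It also gives
\begin{equation}\label{H}
H:=(1+x)^M(u+\ov u)-u\ov u=-\epsilon(1-x)^MF^3\,\Pi\,\Pi_1 .
\end{equation}

\begin{corollary}\label{three}
In each sector, the non-zero eigenvalues of $T_p\ov T_{\tau p'}$ are exactly the functions
\[
\frac{4^M\,\ov u(x(p'))}{\prod_{i=1}^3(1+x_i(p))^M}\;\frac{Q(p)}{Q(p')} .
\]
Here $(u,\ov u)$ runs over the non-zero solutions of (\ref{uu}) in that sector, and $Q$ is given by (\ref{Q}). The exponents run over all integers satisfying (d) and
\[
\begin{array}{lll}
z_0\ne1,\infty:& 0\le\mu_s\le\ord\Pi, & \mu_1+\mu_2+\mu_3=\ord(\Pi\Pi_1);\\[2pt]
z_0=\infty:& 0\le\mu_s\le M-\deg\ov u, & \mu_1+\mu_2+\mu_3=2M-\deg H;\\[2pt]
z_0=1:& 0\le\mu_s\le\ord\Pi, & \ord\Pi_1\le\mu_1+\mu_2\le M+\ord(\Pi\Pi_1).
\end{array}
\]
Orders are taken at $x_0$, and the bounds on $\mu_1+\mu_2$ are imposed only if $\Pi(1)=0$.
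\end{corollary}
\begin{proof}
Clearly $o=\ord\Pi$ at finite points, and $o(\infty)=M-\deg\ov u$. The first row of $D$ is
\[
\bigl(\ov u+w\,\ov t,\ \ \epsilon y\,(u+w(1+x)^M)\bigr).
\]
Eliminating $w$ gives $H$. So if $x_0\ne-1$ and $F(x_0)\ne0$, we may take $\mathbf l=(1,0)$, and $\Sigma_0$ has length $\ord H$. At infinity the length is $2M-\deg H$.

For $z_0\ne1$ one of $\pm x_0$ is not a zero of $F$. Lemma~\ref{local} and (\ref{H}) then show that the first two lines of the table say $\mu\preceq\nu$. If $F(1)\ne0$, we also get $\kappa=M+\ord(\Pi\Pi_1)$.

Suppose that $F(1)=0$ and $o(1)>0$. The numerator of $\Pi_2$ is non-zero at $1$, so $\Pi_1(1)=0$. Then $\ov F(1)=\pm\ov F(-1)\ne0$, and $\ord\Pi_1=o$. Take $\mathbf l=(1,1)$. Since $\ov t(-1)=\ov u(-1)=0$, the equation $D_{01}+D_{11}=0$ defines a smooth curve on which $w$ has order $o$. On it $D_{11}=\ov u(-x)+w\,\ov t(-x)$ has order $o$, and $\det J=(D_{00}+D_{10})D_{11}$ has order $M+3o$. So again $\kappa=M+2o=M+\ord(\Pi\Pi_1)$. In both cases the third line is (c).

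It remains to deduce (b$'$) from $\mu\preceq\nu$ and (d). Some eigenvalue belongs to $J$ and satisfies (b). Hence the parities prescribed by (d) are those of $\nu$ up to order. If $\nu_3^0\le1$, take $\mu^1=\lfloor\mu/2\rfloor$.

Otherwise $\nu^0=(0,1,2)$ and $0<\nu_2<\nu_3$. The two even entries of $\mu$ cannot both be $0$, nor both be $\nu_3$, since the odd entry would leave $[0,\nu_3]$. Subtract $2$ from the larger even entry and $1$ from the odd one, and divide by $2$. The result has entries in $[0,\nu^1_3]$ and the same sum as $\nu^1$, so it serves as $\mu^1$. Every regular solution is tame, and Theorem~\ref{main} applies.
\end{proof}

The proof shows that $\ord\Pi_k=c_k\ge0$ for finite $x_0\ne\pm1$. So the functions (\ref{Pi}) have no poles there, and this is the nested Bethe ansatz. Write
\[
F=(1+x)^{M-L}\prod_k(1+x/\mathsf z_k^2),\qquad \ov F=\prod_i(1-x/\mathsf y_i^2).
\]
When no factor below is singular or zero, the cancellation of poles reads
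\begin{gather*}
\Bigl(\frac{\mathsf y_i^2+1}{\mathsf y_i^2-1}\Bigr)^{L}
=(-1)^{L+1}\epsilon\prod_k\frac{\mathsf z_k^2+\mathsf y_i^2}{\mathsf z_k^2-\mathsf y_i^2},\qquad
\prod_i\frac{\mathsf z_k^2+\mathsf y_i^2}{\mathsf z_k^2-\mathsf y_i^2}=(-1)^{\deg\ov F+1}\epsilon\epsilon' .
\end{gather*}
Up to the labelling of the two signs, these are the nested equations of \cite[Section 5]{BM} for a block of $L$ sites.

In \cite[Section 4]{BM} the solution is written as $u=a(x)b(x)$, $\ov u=a(-x)b(x)$. The unknowns there are the zeros of $a(x)$ and of $a(x)+a(-x)$. We can take $a(x)=\ov F(-x)$ if $\epsilon\epsilon'=1$, and $a(x)=-x\ov F(-x)$ otherwise. The non-zero roots of $a$ are then the $-\mathsf y_i^2$. Up to a possible factor $x$,
\[
a(x)+a(-x)=F(x)F(-x)\,\Pi_1(x).
\]
So, apart from $0$ and $\pm1$, the second set of unknowns consists of the second-level Bethe roots $\pm\mathsf z_k^2$ together with the zeros of $P_1(x^2)$. This is the correspondence left open in \cite{BM}.

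As an example, for $0\le2k\le M$ take
\[
u=\ov u=2(1+x)^{M-2k}\bigl[(1+x)^{2k}+(1-x)^{2k}\bigr].
\]
Here $F=(1+x)^{M-2k}$, $\ov F=1$ and $P_1=1$. The roots of $P_2$ are $z_a=-\tan^2\frac{(2a-1)\pi}{4k}$, $a=1,\dots,k$. With $\la'=\la(p')$ we obtain $3^k$ eigenvalues in closed form,
\begin{equation}\label{ons}
\Lambda=4(1+x)^{M-2k}\prod_{a=1}^k\Bigl[(z-z_a)\prod_{s\ne s_a}
\frac{\la'-\la_s(z_a)}{\la-\la_s(z_a)}\Bigr],\qquad s_a\in\{1,2,3\}.
\end{equation}
They all coincide when $\la'=\la$, which is the case solved in \cite{BM}.

\section{Discussion}

The homogeneous $sl(n)$ chiral Potts model has the spectrum expected of a superintegrable model of higher rank. The Bethe equations do not contain the moduli of the curve. The moduli enter through the sheets over the Drinfeld roots and split each solution into a multiplet. The number (\ref{count}) has the same form as the multiplicities of components of the global nilpotent cone found by Hausel and Hitchin \cite{HH}. In that analogy $\N$ plays the role of a nilpotent Higgs field.

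For $sl(3)$ at $q^2=-1$, and for $n=2$, the list of eigenvalues is complete. For other $n$, $N$ two points remain open. We do not know whether (b) is always sufficient at $z=0,\infty$. For solutions that are not tame we have only bounded the exponents at $z=1$.

We have not determined the multiplicity of each $\Lambda$, the eigenvectors or the free energy. It would be interesting to know whether the multiplets carry an action of an algebra such as the $sl(n)$ Onsager algebra of Uglov and Ivanov \cite{UI}. The family (\ref{ons}) is the natural place to start.

\begin{thebibliography}{99}
\bibitem{CP} H. Au-Yang, B.M. McCoy, J.H.H. Perk, S. Tang and M.L. Yan, \emph{Phys. Lett.} \textbf{A123} (1987) 219; R.J. Baxter, J.H.H. Perk and H. Au-Yang, \emph{Phys. Lett.} \textbf{A128} (1988) 138.
\bibitem{BS} V.V. Bazhanov and Yu.G. Stroganov, \emph{J. Stat. Phys.} \textbf{59} (1990) 799; R.J. Baxter, V.V. Bazhanov and J.H.H. Perk, \emph{Int. J. Mod. Phys.} \textbf{B4} (1990) 803.
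\bibitem{GR} G. von Gehlen and V. Rittenberg, \emph{Nucl. Phys.} \textbf{B257} (1985) 351.
\bibitem{AMP} G. Albertini, B.M. McCoy and J.H.H. Perk, \emph{Adv. Stud. Pure Math.} \textbf{19} (1989) 1.
\bibitem{Bax} R.J. Baxter, \emph{J. Stat. Phys.} \textbf{73} (1993) 461.
\bibitem{AP} H. Au-Yang and J.H.H. Perk, CSOS models descending from chiral Potts models: degeneracy of the eigenspace and loop algebra, arXiv:1511.08523.
\bibitem{loop} K. Fabricius and B.M. McCoy, arXiv:cond-mat/0108057; C. Korff, arXiv:math-ph/0305035; A. Nishino and T. Deguchi, arXiv:0806.1268.
\bibitem{BKMS} V.V. Bazhanov, R.M. Kashaev, V.V. Mangazeev and Yu.G. Stroganov, \emph{Commun. Math. Phys.} \textbf{138} (1991) 393; E. Date, M. Jimbo, K. Miki and T. Miwa, \emph{Commun. Math. Phys.} \textbf{137} (1991) 133.
\bibitem{KMN} R.M. Kashaev, V.V. Mangazeev and T. Nakanishi, \emph{Nucl. Phys.} \textbf{B362} (1991) 563.
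\bibitem{BB} V.V. Bazhanov and R.J. Baxter, \emph{J. Stat. Phys.} \textbf{69} (1992) 453.
\bibitem{BM} H.E. Boos and V.V. Mangazeev, Functional relations and nested Bethe ansatz for $sl(3)$ chiral Potts model at $q^2=-1$, arXiv:solv-int/9903001.
\bibitem{BM2} H.E. Boos and V.V. Mangazeev, Bethe ansatz for the three-layer Zamolodchikov model, arXiv:solv-int/9903010.
\bibitem{S} S.M. Sergeev, Quantum 2+1 evolution model, arXiv:solv-int/9811003; \emph{Theor. Math. Phys.} \textbf{124} (2000) 1187; \emph{Teor. Mat. Fiz.} \textbf{138} (2004) 269.
\bibitem{IKTY} R. Inoue, A. Kuniba, Y. Terashima and J. Yagi, Quantized six-vertex model at roots of unity: Frobenius property and free-parafermion spectra, arXiv:2609.27740.
\bibitem{LLB} Y. Li, D.C. Liu and M.T. Batchelor, Exact matching-polynomial solution of the periodic Baxter--Fendley $Z_N$ clock chain, arXiv:2608.18633.
\bibitem{GK} A.B. Goncharov and R. Kenyon, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013) 747.
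\bibitem{Ry} D. Gale, \emph{Pacific J. Math.} \textbf{7} (1957) 1073; H.J. Ryser, \emph{Canad. J. Math.} \textbf{9} (1957) 371.
\bibitem{Sk} E.K. Sklyanin, Separation of variables in the classical integrable $SL(3)$ magnetic chain, arXiv:hep-th/9211126.
\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer (1995), Chapters 18 and 20.
\bibitem{Fo} J. Fogarty, \emph{Amer. J. Math.} \textbf{90} (1968) 511.
\bibitem{HH} T. Hausel and N. Hitchin, Very stable Higgs bundles, equivariant multiplicity and mirror symmetry, arXiv:2101.08583.
\bibitem{UI} D.B. Uglov and I.T. Ivanov, \emph{J. Stat. Phys.} \textbf{82} (1996) 87.
\end{thebibliography}
\end{document}
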